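\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mo}{\mathcal O}
\newcommand{\mx}{\mathcal X}
\newcommand{\my}{\mathcal Y}
\newcommand{\mf}{\mathcal F}
\newcommand{\mk}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\ql}{\mathbb Q_\ell}
\newcommand{\zl}{\mathbb Z_\ell}
\newcommand{\qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
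\DeclareMathOperator{\CH}{CH}

\title{$\ell$-independence of the trace of local monodromy\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $\ell$-independence of the trace of local monodromy over an arbitrary field to endomorphisms of motives, and we prove a converse. A torsion-free closed subgroup of an absolute Galois group on which $\ell$-independence holds lies in a single inertia group, provided that its order involves only the primes $\ell$ being compared. We also determine all the Galois elements which act quasi-unipotently on the $\ell$-adic cohomology of every variety.
\end{abstract}

\section{Introduction}

Grothendieck showed that the inertia group of a local field acts on the $\ell$-adic cohomology of a variety with eigenvalues that are roots of unity. Ochiai showed that the alternating sum of the traces is an integer which does not depend on $\ell$ \cite[Theorem B]{O}. Vidal obtained an equivariant form of Ochiai's theorem \cite[Proposition 4.2]{V1} and a form for relative curves \cite[Proposition 2.2.1]{V2}. Kato treated arbitrary families over an excellent base of dimension at most two \cite[Theorems 1.1 and 6.1]{K}. In the appendix to \cite{K}, Lu and Zheng removed every assumption on the base.

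To state their result, let $L$ be a field with algebraic closure $\Omega$, and put $G_L=\Aut(\Omega/L)$. Let $\LL$ be a nonempty set of prime numbers invertible in $L$. We write $E_\LL\subset G_L$ for Vidal's ramified part over $\spec\zz[\LL^{-1}]$. It is the union of the inertia groups of the valuations of $\Omega$ whose residual characteristic is not in $\LL$ (Lemma \ref{union}). It contains the ramified part over any base on which the primes in $\LL$ are invertible. A trace on $H^*$ will always mean the alternating sum of the traces on the groups $H^q$.

Let $X$ be a separated $L$-scheme of finite type, $g$ an $L$-automorphism of $X$ of finite order, and $\sigma\in E_\LL$. By \cite[Theorem A.1]{K}, the eigenvalues of $\sigma$ on $H^q_c(X_\Omega,\ql)$ are roots of unity for $\ell\in\LL$, and
\begin{equation}\label{sum}
\tr(g\sigma,H^*_c(X_\Omega,\ql))
\end{equation}
is an integer independent of $\ell\in\LL$.

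Kato notes that the ramified part is the largest set to which his argument applies \cite[Section 2]{K}. We ask whether it is the largest set on which the statement is true, and whether $g$ needs to have finite order. A profinite group is called \emph{pro-$\LL$} if its order is divisible only by primes in $\LL$. An element is called pro-$\LL$ if the closed subgroup it generates is so. An \emph{affine curve} is an affine scheme of finite type and of pure dimension one.

\begin{thm}\label{main}
Let $L$ be any field and $\Gamma$ a closed subgroup of $G_L$. Consider the following conditions.
\begin{enumerate}
\item $\Gamma$ is contained in the inertia group of one valuation of $\Omega$ whose residual characteristic is not in $\LL$.
\item $\Gamma\subset E_\LL$.
\item For every $\sigma\in\Gamma$, every constructible motive $M$ over $L$ with rational coefficients and every endomorphism $u$ of $M$, the number $\tr(u\sigma,H^*(M,\ql))$ is rational and independent of $\ell\in\LL$.
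\item For every $\sigma\in\Gamma$ and every affine curve $X$ over $L$, the number $\tr(\sigma,H^*_c(X_\Omega,\ql))$ is rational and independent of $\ell\in\LL$.
\end{enumerate}
Then $1\Rightarrow2\Rightarrow3\Rightarrow4$. Conversely, if $4$ holds, there is a $\Gamma$-stable valuation of $\Omega$, of residual characteristic not in $\LL$, whose inertia group contains every pro-$\LL$ element of $\Gamma$ which is not of order two.

In particular, the four conditions are equivalent if $\Gamma$ is pro-$\LL$ and has no element of order two.
\end{thm}

Condition 3 covers proper endomorphisms of arbitrary varieties and algebraic correspondences on smooth projective ones. Together with the integrality in Theorem \ref{motive}, the implication $2\Rightarrow3$ contains the statement on \eqref{sum}. If $L$ has characteristic zero and $\LL$ is the set of all primes, the pro-$\LL$ hypothesis is vacuous.

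For the statement on eigenvalues we determine the range with no hypothesis. We write $\sigma_\ell$ for the pro-$\ell$ component of $\sigma$.

\begin{thm}\label{qu}
Let $\ell$ be a prime number invertible in $L$. For $\sigma\in G_L$, the following are equivalent.
\begin{enumerate}
\item The eigenvalues of $\sigma$ on $H^q_c(X_\Omega,\ql)$ are roots of unity for every $q$ and every separated $L$-scheme $X$ of finite type.
\item The same holds for every affine curve $X$ over $L$.
\item Either $\sigma_\ell\in E_{\{\ell\}}$, or $\sigma_\ell$ has order two.
\end{enumerate}
\end{thm}

The implication $2\Rightarrow3$ is a converse to the local monodromy theorem. For a single element, Theorem \ref{main} takes the following form.

\begin{cor}\label{element}
Let $\sigma\in G_L$ be a pro-$\LL$ element with $\sigma^2\neq1$. Then $\sigma\in E_\LL$ if and only if the following two conditions hold.
\begin{enumerate}
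\item For all $X$ and $g$, the number \eqref{sum} is an integer independent of $\ell\in\LL$.
\item For some $\ell\in\LL$, the eigenvalues of $\sigma$ on all the groups $H^q_c(X_\Omega,\ql)$ are roots of unity.
\end{enumerate}
The second condition is automatic if some prime in $\LL$ does not divide the order of $\sigma$.
\end{cor}

Two questions are not settled here. First, our converse does not decide whether a pro-$p$ element with $p\notin\LL$ and with $\ell$-independent traces must be an inertia element. This is false when $\LL=\{2\}$ (Remark \ref{sharp}), and we do not know the answer when $\LL$ consists of all primes other than $p$. Second, we do not prove Serre's conjecture that the trace of inertia on each single cohomology group of a smooth proper variety is independent of $\ell$. It is known in equal characteristic \cite[Theorem 1.4]{LZ}.

The proof of the converse goes as follows. Let $\sigma$ be a pro-$\ell$ element which fixes the $\ell$-power roots of unity and acts quasi-unipotently on the cohomology of curves. Its traces on the Kummer coverings of a punctured line define an element of an $\ell$-adic group ring. Quasi-unipotence makes the coefficients rational integers, and Parseval's formula then leaves room for at most two terms when three points are removed from $\mathbb A^1$. Filling in the punctures one at a time, we find that the Kummer character of $\sigma$ behaves like an ultrametric: every triangle is isosceles. This produces a canonical valuation. Finally, a curve with Artin--Schreier reduction shows that the residual characteristic is not in $\LL$.

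We know of no earlier converse of this kind, but several ingredients are classical. The use of the whole Kummer tower goes back to Ihara \cite{I}, and the passage from bounded character values to a short expression in the group ring is in the spirit of Higman \cite{Hi}. The construction of a valuation in Lemma \ref{rigid} is a case of the theory of rigid elements of Ware \cite{Wa} and Arason--Elman--Jacob \cite{AEJ}; see also \cite{BT}. In Galois theory, rigid elements are usually obtained from the group structure of a subgroup of rank at least two. Here they come from the action of one element on cohomology.

The implication $2\Rightarrow3$ of Theorem \ref{main} is closer to existing work. Over a local field, correspondences were treated by Saito \cite{Sa} for smooth proper varieties and by Mieda \cite{M} for open ones. For rigid spaces, see \cite{M} and \cite{Wu}. We combine Saito's theorem with Bondarko's weights and with the valuative criterion of \cite{LZ}, which we use in the same way as the appendix to \cite{K}.

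Section \ref{ram} collects facts on inertia groups. We compute the traces on Kummer coverings in Section \ref{kummer} and construct the valuation in Section \ref{val}. Section \ref{curve} contains the curve that detects the residual characteristic. The theorems are proved in Section \ref{indep}.

\section{Vidal's ramified part}\label{ram}

Passing to the perfect closure of $L$ changes neither $G_L$ nor \'etale cohomology. A curve over the perfect closure descends to a finite radicial extension of $L$, and can then be regarded as a curve over $L$. We therefore assume from now on that $L$ is perfect.

For a valuation ring $\mo$ of $\Omega$, we write $I_\mo\subset G_L$ for the group of elements which stabilize $\mo$ and act trivially on its residue field. By definition \cite[Definition 2.1]{K}, $E_\LL$ is the closure of the union of the images in $G_L$ of the groups $G_F$, where $F\supset L$ is the fraction field of a strictly henselian valuation ring containing the image of $\zz[\LL^{-1}]$. That inertia elements form a closed set is due to Pop \cite{P}; we recall the argument.

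\begin{lem}\label{union}
The set $E_\LL$ is the union of the groups $I_\mo$, for the valuation rings $\mo$ of $\Omega$ in which the primes in $\LL$ are invertible.
\end{lem}
\begin{proof}
The image of a group $G_F$ as above lies in such an $I_\mo$. Conversely, the fixed field of $I_\mo$ is strictly henselian. So it is enough to see that the union is closed.

The valuation rings in question form a closed, hence compact, subset $V$ of $\{0,1\}^\Omega$. A pair $(\sigma,\mo)\in G_L\times V$ satisfies $\sigma\in I_\mo$ if and only if, for each $x\in\Omega$, we have
\[
x\in\mo\iff\sigma x\in\mo,\qquad x\in\mo\Longrightarrow\sigma x-x\in\fm_\mo .
\]
For each $x$ this is an open and closed condition. The set of such pairs is thus compact, and so is its image in $G_L$.
\end{proof}

\begin{lem}\label{involution}
Suppose that $\sigma\in G_L$ stabilizes $\mo$ and that $\sigma^n\in I_\mo$ for some $n\geq1$. Then $\sigma\in I_\mo$, or $\sigma$ has order two.
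\end{lem}
\begin{proof}
Assume that $\sigma\notin I_\mo$. The residue field $k$ is algebraically closed. By the Artin--Schreier theorem, $k$ has characteristic zero, and $\sigma$ acts on it as an involution which inverts the roots of unity.

In residual characteristic zero, $\tau\in I_\mo$ is determined by the character $c_\tau\colon\Omega^\times/\mo^\times\to\mu(k)$ sending $a$ to the residue of $\tau(a)/a$. Take $\tau=\sigma^2$. Since $\sigma a/a$ is a unit, we have
\[
c_\tau(a)=c_\tau(\sigma a)=\sigma(c_\tau(a))=c_\tau(a)^{-1}.
\]
Hence $\sigma^4=1$. The Artin--Schreier theorem for $\Omega$ now gives $\sigma^2=1$.
\end{proof}

\begin{defn}
An element of $G_L$ is \emph{$\ell$-quasi-unipotent} if it satisfies condition 2 of Theorem \ref{qu}.
\end{defn}

An element of order prime to $\ell$ acts with finite order on any $\ell$-adic representation. So $\sigma$ is $\ell$-quasi-unipotent if and only if $\sigma_\ell$ is. In that case, so is every element of the closed subgroup generated by $\sigma$.

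If $X$ is a curve over a finite extension $L'\subset\Omega$ of $L$, its cohomology as an $L$-scheme is the induced representation
\begin{equation}\label{ind}
H^q_c(X\otimes_L\Omega,\ql)=\mathrm{Ind}_{G_{L'}}^{G_L}H^q_c(X\otimes_{L'}\Omega,\ql).
\end{equation}
Thus the eigenvalues of an $\ell$-quasi-unipotent element $\sigma$ are also roots of unity for every affine curve over the fixed field $\Omega^\sigma$.

\section{Kummer coverings of the line}\label{kummer}

Let $\sigma\in G_L$ act trivially on $\mu_{\ell^\infty}$, and put $F=\Omega^\sigma$. The \emph{Kummer character} of $\sigma$ is the homomorphism
\[
\kappa_\sigma\colon F^\times\to\zl(1),\qquad a\mapsto\bigl(\sigma(a^{1/\ell^n})/a^{1/\ell^n}\bigr)_n .
\]
We write $\zl(1)$ additively. As it is torsion free, $\kappa_\sigma(-1)=0$. An element $a$ is an $\ell^n$-th power in $F$ if and only if $\kappa_\sigma(a)\in\ell^n\zl(1)$.

\begin{prop}\label{isosceles}
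Assume moreover that $\sigma$ is pro-$\ell$ and $\ell$-quasi-unipotent. Then, for every $x\in F\setminus\{0,1\}$, two of the three elements $0$, $\kappa_\sigma(x)$, $\kappa_\sigma(1-x)$ are equal.
\end{prop}

We keep these assumptions for the rest of the section. Let $D\subset F$ be a nonempty finite set with $r+1$ elements, and put $U_D=\mathbb A^1_F\setminus D$. For a power $N$ of $\ell$, the equations
\[
y_a^N=t-a\qquad(a\in D)
\]
define a geometrically connected Galois covering $Y\to U_D$ with group $\mu_N^D$. Let $\mk$ be the lisse sheaf of free $\zl[\mu_N^D]$-modules of rank one given by the resulting character $\pi_1(U_D)\to\mu_N^D$. On its stalk at $b\in U_D(F)$, the element $\sigma$ acts by $(\kappa_\sigma(b-a))_{a\in D}$.

For a character $\chi\colon\mu_N^D\to\qbar_\ell^\times$, let $\mk_\chi$ be the sheaf of rank one obtained by extension of scalars, and put
\[
T_D(\chi)=\tr(\sigma,H^*_c(U_{D,\Omega},\mk_\chi)).
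\]
This does not change when $N$ is increased, so it is defined for every character of $\zl(1)^D$ with open kernel.

\begin{lem}\label{measure}
There is a unique element $m_D=\sum_Pm_D(P)[P]$ of the abstract group ring $\zz[\zl(1)^D]$ such that $\chi(m_D)=T_D(\chi)$ for all $\chi$. It satisfies
\[
\sum_Pm_D(P)=-r,\qquad\sum_Pm_D(P)^2\leq r^2 .
\]
If the inequality is an equality and $r>0$, then $m_D=-r[P]$ for some $P$.
\end{lem}
\begin{proof}
We first check that $-T_D(\chi)$ is a sum of $r$ roots of unity of $\ell$-power order. For $\chi=1$ we have $T_D(1)=-r$. For $\chi\neq1$, the sheaf $\mk_\chi$ is tame and geometrically nontrivial. Its cohomology is therefore concentrated in degree one and has dimension $r$. This cohomology is a direct summand of that of $Y$, so the eigenvalues of $\sigma$ on it are roots of unity. Their orders are powers of $\ell$ because $\sigma$ is pro-$\ell$.

The complex $R\Gamma_c(U_{D,\Omega},\mk)$ is perfect over $\zl[\mu_N^D]$, and its formation commutes with extension of scalars (\cite[Rapport, 4.9]{SGA}, and passage to the limit). The trace of $\sigma$ on it is an element $m_{D,N}\in\zl[\mu_N^D]$ with $\chi(m_{D,N})=T_D(\chi)$. Fourier inversion gives
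\[
N^{r+1}m_{D,N}(P)=\sum_\chi T_D(\chi)\chi(P)^{-1}\in\zz[\mu_{\ell^\infty}].
\]
Since $\ell$ is totally ramified in $\qq(\mu_{\ell^\infty})$, we have $\zz[\mu_{\ell^\infty}]\cap\ql=\zz$. Hence $m_{D,N}(P)\in\zz[1/\ell]\cap\zl=\zz$. We embed $\qq(\mu_{\ell^\infty})$ in $\mathbb C$. By Parseval's formula,
\begin{equation}\label{parseval}
\sum_Pm_{D,N}(P)^2=\frac1{N^{r+1}}\sum_\chi|T_D(\chi)|^2\leq r^2 .
\end{equation}

The image of $m_{D,\ell N}$ in $\zz[\mu_N^D]$ is $m_{D,N}$. So the cardinality of the support of $m_{D,N}$ is nondecreasing in $N$, and it is at most $r^2$. For large $N$, the transition maps are therefore bijections between the supports and preserve the coefficients. The limit is the required element $m_D$. It is unique because the characters $\chi$ separate the elements of the group ring.

Suppose that $\sum_P m_D(P)^2=r^2$. Then \eqref{parseval} gives $|T_D(\chi)|=r$ for all $\chi$. This means that $m_D\check m_D=r^2[0]$, where $\check m_D=\sum m_D(P)[-P]$. The torsion-free abelian group $\zl(1)^D$ admits a total order. If $P$ and $Q$ are the largest and the smallest points in the support of $m_D$, the coefficient of $[P-Q]$ in $m_D\check m_D$ is nonzero. Hence $P=Q$.
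\end{proof}

\begin{proof}[Proof of Proposition \ref{isosceles}]
For distinct $a,b\in F$, put $d_{ab}=\kappa_\sigma(a-b)=d_{ba}$. Let $b\in D$, assume that $D'=D\setminus\{b\}$ is nonempty, and let $\mathrm{pr}\colon\zl(1)^D\to\zl(1)^{D'}$ be the projection. Since $U_{D'}$ is the disjoint union of $U_D$ and the point $b$, we have
\begin{equation}\label{forget}
\mathrm{pr}_*m_D=m_{D'}-[(d_{ab})_{a\in D'}].
\end{equation}

If $D$ has one element, Lemma \ref{measure} gives $m_D=0$. If $D=\{a,b\}$, it gives $m_D=-[P]$, and the two projections \eqref{forget} show that $P=(d_{ab},d_{ab})$.

Now let $D$ have three elements. The integer $\sum m_D(P)^2$ has the same parity as $\sum m_D(P)=-2$, so it is $2$ or $4$. In both cases Lemma \ref{measure} gives
\[
m_D=-[P]-[Q]
\]
for some $P,Q\in\zl(1)^D$, possibly equal. For each labelling $D=\{a,b,c\}$, the relation \eqref{forget} reads
\[
[(P_a,P_b)]+[(Q_a,Q_b)]=[(d_{ab},d_{ab})]+[(d_{ac},d_{bc})].
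\]
Thus, for each of the three pairs $\{a,b\}\subset D$, one of $P$ and $Q$ has both its $a$-th and its $b$-th coordinate equal to $d_{ab}$. The same point, say $P$, must do this for two pairs, say $\{a,b\}$ and $\{a,c\}$. Then $d_{ab}=P_a=d_{ac}$. Taking $D=\{0,1,x\}$ proves the proposition.
\end{proof}

\section{Construction of a valuation}\label{val}

The following lemma is a case of the main construction of \cite{AEJ}. The proof is short when the target group is torsion free, so we give it.

\begin{lem}\label{rigid}
Let $K$ be a field, $A$ a torsion-free abelian group, and $\kappa\colon K^\times\to A$ a homomorphism with kernel $T$. Assume that two of $0$, $\kappa(x)$, $\kappa(1-x)$ are equal for every $x\neq0,1$. Then there is a largest valuation ring $\mo$ of $K$ with $\mo^\times\subset T$. Every nonzero element of its maximal ideal $\fm$ is a product of elements of $\fm\setminus T$.
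\end{lem}
\begin{proof}
We have $-1\in T$. The hypothesis, applied to $x=-a/b$, gives
\begin{equation}\label{ultra}
\kappa(a)\neq\kappa(b)\ \Longrightarrow\ a+b\neq0\text{ and }\kappa(a+b)\in\{\kappa(a),\kappa(b)\}.
\end{equation}
Call $x\in K^\times$ \emph{small} if $x\notin T$ and $1+x\in T$. By \eqref{ultra}, for $x\notin T$ exactly one of $x$ and $x^{-1}$ is small. Let $\fn$ be the set of nonempty products of small elements, and put
\[
\mo=\{a\in K\mid 1+ay\in T\text{ for every small }y\}.
\]

(a) \emph{If $x$ is small, so is $-x$.} Otherwise $\kappa(1-x)=\kappa(x)$, and so $\kappa(1-x^2)=\kappa(x)$. But \eqref{ultra} gives $\kappa(1-x^2)\in\{0,2\kappa(x)\}$.

(b) \emph{If $x$ and $y$ are small, then $1\pm xy\in T$.} By (a), it suffices to treat $1-xy=(1+x)-x(1+y)$. By \eqref{ultra}, this element is nonzero and $\kappa(1-xy)\in\{0,\kappa(x)\}$. By symmetry, $\kappa(1-xy)\in\{0,\kappa(y)\}$. If $\kappa(1-xy)\neq0$, then $\kappa(x)=\kappa(y)=\kappa(1-xy)$. This contradicts \eqref{ultra} applied to $1$ and $-xy$.

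(c) \emph{Every $z\in\fn$ is a product of at most two small elements, and $1+z\in T$.} We use induction on the number $n\geq2$ of factors in $z=x_1\cdots x_n$. Some $z/x_i$ lies outside $T$. Indeed, otherwise $\kappa(x_i)=\kappa(z)$ for all $i$, so that $(n-1)\kappa(z)=0$ and $\kappa(x_1)=0$. This $z/x_i$ is small by induction, and (b) applies.

(d) \emph{For $a\neq0$, we have $a\notin\mo$ if and only if $a^{-1}\in\fn$.} If $a^{-1}=x$ is small, then $1+ay=0$ for $y=-x$. If $a^{-1}=xx'$ with $x$ and $x'$ small, then $1+ax=1+1/x'\notin T$. Conversely, suppose that $1+ay\notin T$ for a small $y$. If $ay\notin T$, then $(ay)^{-1}$ is small and $a^{-1}=y(ay)^{-1}\in\fn$. If $ay\in T$, then $a\notin T$ and $a$ is not small by (b), so $a^{-1}$ is small.

(e) \emph{If $0\neq a\in\mo$, then $a\fn\subset\fn$.} Let $y$ be small. If $ay\notin T$, then $ay$ is small by the definition of $\mo$. If $ay\in T$, then $a\notin T$ and $a$ is small by (d). In both cases $ay\in\fn$.

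By (c) and (e), $\mo$ is closed under multiplication. It contains $0$ and $\pm1$. In particular $1\notin\fn$, so (d) shows that $\mo$ contains $a$ or $a^{-1}$ for every $a\neq0$. If $y$ is small, so is $y'=y/(1+y)$, by (a) and the equality $1-y'=(1+y)^{-1}$. The identity
\[
1+(1+a)y=(1+y)(1+ay')
\]
then shows that $1+\mo\subset\mo$. Hence $\mo$ is a valuation ring. By (d), its maximal ideal is $\fn\cup\{0\}$, and its units lie in $T$.

Finally, let $\mo'$ be a valuation ring with $\mo'^\times\subset T$. A small element $x$ is not a unit of $\mo'$. Its inverse is not in the maximal ideal of $\mo'$, since $1+x^{-1}\notin T$. So $\fn$ lies in the maximal ideal of $\mo'$, which means that $\mo'\subset\mo$.
\end{proof}

Let $\Gamma\subset G_L$ be a closed subgroup consisting of $\ell$-quasi-unipotent elements. The curve $\mathbb A^1$ shows that the $\ell$-adic cyclotomic character of $\Gamma$ takes values in the roots of unity of $\zl$. So its kernel $\Gamma_0$ is open in $\Gamma$.

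For $a\in\Omega^\times$, let $\Gamma_a$ be the stabilizer of $a$ in $\Gamma_0$. The map $\sigma\mapsto\kappa_\sigma(a)$ is a continuous homomorphism $\Gamma_a\to\zl(1)$. We thus obtain a homomorphism
\[
\kappa\colon\Omega^\times\longrightarrow A=\varinjlim_\Delta\Hom_{\mathrm{cont}}(\Delta,\zl(1)),
\]
where $\Delta$ runs through the open subgroups of $\Gamma_0$. The group $A$ is torsion free and the transition maps are injective. So $a$ belongs to $T_\ell=\ker\kappa$ if and only if $\kappa_\sigma(a)=0$ for all $\sigma\in\Gamma_a$. The subgroup $T_\ell$ is stable under $\Gamma$.

\begin{prop}\label{valuation}
There is a largest valuation ring $\mo_\ell$ of $\Omega$ whose units lie in $T_\ell$. It has the following properties.
\begin{enumerate}
\item It is stable under $\Gamma$.
\item Let $v$ be its valuation. For every $b\in\Omega^\times$ with $v(b)>0$, there is $x\notin T_\ell$ with $0<v(x)\leq v(b)$.
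\item Its residual characteristic is not $\ell$.
\item Its inertia group contains every pro-$\ell$ element of $\Gamma_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x\in\Omega\setminus\{0,1\}$. For $\sigma\in\Gamma_x$, the values $\kappa_\sigma(x)$ and $\kappa_\sigma(1-x)$ do not change when $\sigma$ is replaced by $\sigma_\ell$. By Proposition \ref{isosceles}, $\Gamma_x$ is the union of the kernels of the three homomorphisms
\[
\kappa(x),\qquad\kappa(1-x),\qquad\kappa(x)-\kappa(1-x).
\]
The kernel of a nonzero continuous homomorphism to $\zl(1)$ has infinite index, hence Haar measure zero. So one of the three vanishes. Lemma \ref{rigid} now gives $\mo_\ell$ and the assertion 2. The assertion 1 holds because $\mo_\ell$ depends only on $T_\ell$.

For $\sigma\in\Gamma_0$, the character $\kappa_\sigma$ vanishes on the units of $F=\Omega^\sigma$. In particular,
\begin{equation}\label{units}
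\text{every unit of }\mo_\ell\cap F\text{ is an $\ell$-th power in }F.
\end{equation}

Suppose that $v(\ell)>0$. Take $x\notin T_\ell$ with $0<v(x)\leq v(\ell)$, and $\sigma\in\Gamma_x$ with $\kappa_\sigma(x)\neq0$. By \eqref{units}, we can write $1+x=(1+z)^\ell$ with $z\in F$, so that
\[
x=\prod_{\zeta\in\mu_\ell}(z+1-\zeta).
\]
For $\zeta\neq1$ we have $v(x)\leq v(\ell)<\ell\,v(1-\zeta)$. This forces $v(z)<v(1-\zeta)$, and hence $v(x)=\ell\,v(z)$. Thus $\kappa_\sigma(x)=\ell\,\kappa_\sigma(z)$ and $0<v(z)\leq v(\ell)$. Repeating the argument with $z$, we see that $\kappa_\sigma(x)$ is divisible by every power of $\ell$. This contradiction proves the assertion 3.

Let $\sigma\in\Gamma_0$ be pro-$\ell$, and let $k_F$ be the residue field of $F=\Omega^\sigma$. The absolute Galois group of $k_F$ is topologically generated by the image of $\sigma$, so it is pro-$\ell$. The field $k_F$ contains $\mu_\ell$, and all its elements are $\ell$-th powers by \eqref{units}. It therefore has no cyclic extension of degree $\ell$, and its absolute Galois group is trivial. This proves the assertion 4.
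\end{proof}

\section{A curve with Artin--Schreier reduction}\label{curve}

A tame inertia element of residual characteristic $p$ can be quasi-unipotent for all primes, including $p$. The next proposition will show that its $p$-adic traces nevertheless differ from its $\ell$-adic traces. It uses the standard degeneration of a Kummer covering to an Artin--Schreier covering \cite{SOS}.

\begin{prop}\label{wild}
Assume that $L$ has characteristic zero. Let $\mo$ be a valuation ring of $\Omega$, with valuation $v$ and residual characteristic $p>0$, and let $\ell\neq p$ be a prime number. Let $\sigma\in I_\mo$ act trivially on $\mu_p$. Suppose that $F=\Omega^\sigma$ contains an element $\varpi$ which is not an $\ell$-th power in $F$ and satisfies $0<2v(\varpi)\leq v(p)$.

Then there are a finite extension $L'\subset F$ of $L$ and a smooth geometrically connected affine curve $X$ over $L'$ with the following properties, where $X_\Omega=X\otimes_{L'}\Omega$.
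\begin{enumerate}
\item Every pro-$\ell$ element of $G_{L'}$ acts trivially on $H^q_c(X_\Omega,\qq_p)$ for all $q$.
\item The element $\sigma$ has an eigenvalue different from $1$ on $H^1_c(X_\Omega,\ql)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\lambda=\zeta_p-1$, where $\zeta_p$ is a primitive $p$-th root of unity, so that $v(p)=(p-1)v(\lambda)$. The elements $\lambda^p/\varpi$ and $\lambda^p/\varpi^2$ cannot both be $\ell$-th powers in $F$. Choose $\pi\in\{\varpi,\varpi^2\}$ such that $\lambda^p/\pi$ is not one. Take an integer $n>p\ell$ prime to $p$, and put
\[
f(t)=1+\pi t^\ell+t^n .
\]
The roots of $f$ lie in $\mo$ and have distinct residues, so they are fixed by $\sigma$. Let $L'\subset F$ be generated over $L$ by $\pi$, $\zeta_p$ and these roots. Let $U\subset\mathbb A^1_{L'}$ be the complement of the roots, and let $X\to U$ be the covering $y^p=f(t)$.

We prove the assertion 1. Since $X\to U$ is a $\zz/p$-torsor, the direct image of $\ff_p$ is a successive extension of constant sheaves on $U$. The group $G_{L'}$ acts trivially on $H^q_c(U_\Omega,\ff_p)$, and hence unipotently on $H^q_c(X_\Omega,\ff_p)$. So it acts on $H^q_c(X_\Omega,\qq_p)$ through a pro-$p$ group, and the assertion follows.

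We prove the assertion 2. Choose $\rho\in\Omega$ with $\rho^\ell=\lambda^p/\pi$, and put $s=t/\rho$ and $z=(y-1)/\lambda$. The equation of $X$ becomes
\[
\lambda^{-p}\bigl((1+\lambda z)^p-1\bigr)=s^\ell+\lambda^{-p}\rho^ns^n .
\]
We have $\ell\,v(\rho)\geq v(\lambda)$, so the coefficient of $s^n$ has positive valuation. Over the residue field $k$ of $\mo$, the equation reduces to
\[
z^p-z=s^\ell .
\]
This defines a smooth projective curve $C$ over $k$, of genus $(p-1)(\ell-1)/2>0$ and of degree $p$ over the $s$-line. In particular, the Gauss valuation of $\Omega(s)$ has a unique extension to $\Omega(X)$, with residue field $k(C)$.

The element $\sigma$ fixes $t$, $y$ and $z$, and it multiplies $s$ by a primitive $\ell$-th root of unity. It thus induces a $k$-automorphism of $C$ of order $\ell$ whose quotient is the $z$-line. So $H^1(C,\ql)$ is nonzero and has no nonzero $\sigma$-invariants. It remains to see that $H^1(C,\ql)$ is a subquotient of $H^1_c(X_\Omega,\ql)$, compatibly with $\sigma$.

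Let $\mx$ be the normalization in $\Omega(X)$ of the projective line over $\mo$ with coordinate $s$. The element $\sigma$ acts on $\mx$, and the generic fiber of $\mx$ is the smooth compactification $\overline X_\Omega$. By going-down and the uniqueness above, the closed fiber $\mx_k$ is irreducible. Its reduction is integral over $\mathbb P^1_k$ and has function field $k(C)$, so it is a curve with normalization $C$. With coefficients in $\zz/\ell^j$, we have equivariant maps
\[
H^1_c(X_\Omega)\twoheadrightarrow H^1(\overline X_\Omega)\hookleftarrow H^1(\mx)\xrightarrow{\ \sim\ }H^1(\mx_k)\twoheadrightarrow H^1(C).
\]
The second map is injective because $\mx$ is normal. The third is bijective by base change for the integral morphism $\mx\to\mathbb P^1_\mo$, followed by proper base change over the strictly henselian ring $\mo$. The last is surjective because $C\to(\mx_k)_{\mathrm{red}}$ is finite and birational. All the groups are finite, so we may pass to the limit over $j$.
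\end{proof}

\section{$\ell$-independence}\label{indep}

We use the triangulated category of constructible motives over $L$ with rational coefficients, together with its $\ell$-adic realization, which commutes with the six operations \cite[Section 7.2]{CD}. We write $H^q(M,\ql)$ for the cohomology of the geometric stalk of the realization of $M$. For $f\colon X\to\spec L$ and $M=f_!\qq$, this is $H^q_c(X_\Omega,\ql)$, and a proper endomorphism of $X$ induces an endomorphism of $M$.

\begin{thm}\label{motive}
Let $\sigma\in E_\LL$.
\begin{enumerate}
\item For every endomorphism $u$ of a constructible motive $M$ over $L$, the number $\tr(u\sigma,H^*(M,\ql))$ is rational and independent of $\ell\in\LL$.
\item Suppose that $M=f_!\qq$ and that $u$ comes from a proper endomorphism of $X$. If $L$ has characteristic $p>0$, this number lies in $\zz[1/p]$. It is an integer if $L$ has characteristic zero or if $u$ has finite order.
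\end{enumerate}
\end{thm}

The proof uses the following two results.

(S) Let $Y$ be smooth and proper of dimension $d$ over a finite extension of $\qq_p$. Let $\gamma\in\CH^d(Y\times Y)$, and let $\tau$ be an element of the Weil group inducing a nonnegative power of the geometric Frobenius. Then the trace of $\gamma\tau$ on the $\ell$-adic cohomology $H^*$ of $Y$ is rational and independent of $\ell\neq p$ \cite[Theorem 0.1]{Sa}. Over a finite field, the same statement follows from the Lefschetz trace formula.

(LZ) Let $R$ be the henselization of $\zz$ at $p$, and let $B$ be of finite type over $R$. Fix primes $\ell_i\neq p$ and embeddings $\iota_i\colon\qbar\to\qbar_{\ell_i}$. A family of numbers is called compatible if it has the form $(\iota_i(a))_i$ with $a\in\qbar$. Let $\mf_i$ be virtual $\qbar_{\ell_i}$-sheaves on $B$. Assume that, at every closed point of either fiber of $B$, the traces of every element of the Weil group are compatible; it suffices to check this for elements of nonnegative degree \cite[Proposition 1.15]{Z}. Let $F$ be the fraction field of a strictly henselian valuation ring which is an $R$-algebra, and let $\spec F\to B$ be an $R$-morphism. Then the traces of every element of $G_F$ on the $\mf_i$ are compatible \cite[Corollary 1.3]{LZ}.

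\begin{proof}[Proof of Theorem \ref{motive}]
By Lemma \ref{union}, we have $\sigma\in I_\mo$ for some $\mo$ in which the primes in $\LL$ are invertible. In particular, $\sigma$ acts trivially on $\ql(1)$ for $\ell\in\LL$.

We first reduce the assertion 1 to correspondences. Constructible motives carry a bounded weight structure whose heart consists of the Chow motives (\cite[Section 6]{Bo}, \cite{He}). If $M$ has weights in $[a,b]$ with $a<b$, there is a distinguished triangle $M'\to M\to M''$ in which $M'$ has weight $a$, $M''$ has weights in $[a+1,b]$, and $\Hom(M',M'')=0$. So $u$ extends to an endomorphism of the triangle. The trace is additive in the associated long exact sequence. By induction on $b-a$, we may assume that $M$ is a Chow motive. Extending $u$ by zero on a complementary summand and dropping the Tate twist, we may assume that $M$ is the motive of a smooth projective $L$-scheme $Y$ of pure dimension $d$. Then $u\in\CH^d(Y\times Y)_\qq$.

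It suffices to compare two primes $\ell_1,\ell_2\in\LL$, possibly equal. Let $p$ be the residual characteristic of $\mo$ if this is positive, and any prime other than $\ell_1,\ell_2$ otherwise. Let $F$ be the fixed field of $I_\mo$. The ring $\mo\cap F$ is strictly henselian, and it admits the structure of an $R$-algebra; in residual characteristic zero, this is because it contains $\qbar$. Let $k_0$ be the fraction field of $R$ if $L$ has characteristic zero, and $\ff_p$ otherwise. We spread out $Y_F$ and $u$ to a smooth projective morphism $h\colon\my\to B$ and a cycle on $\my\times_B\my$. Here $B$ is the spectrum of a smooth $k_0$-subalgebra of $F$. The class of the cycle defines an endomorphism $\gamma$ of each lisse sheaf $R^qh_*\qq_{\ell_j}$. On each stalk, $\gamma$ is given by the restriction of the cycle to the fiber.

The eigenvalues of $\gamma$ are algebraic numbers. This follows from the comparison with singular cohomology in characteristic zero, and from \cite[Theorem 2]{KM} at a closed point in characteristic $p$. Choose a nonzero $P\in\qq[t]$ which annihilates $\gamma$ on all these sheaves. For a root $\alpha\in\qbar$ of $P$, let $e_\alpha\in\qbar[t]$ represent the idempotent of $\qbar[t]/(P)$ supported at $\alpha$. For each pair $i=(\ell,\iota)$ with $\ell\in\{\ell_1,\ell_2\}$ and $\iota\colon\qbar\to\qbar_\ell$, put
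\[
\mf_{\alpha,i}=\sum_q(-1)^q\bigl[(\iota e_\alpha)(\gamma)\,R^qh_*\qbar_\ell\bigr].
\]
Apply (S) to the powers of $\gamma$ at the closed points of $B$, after completing the residue fields in characteristic zero. It shows that $(\mf_{\alpha,i})_i$ satisfies the assumption of (LZ). So there is $a_\alpha\in\qbar$ with $\tr(\sigma,\mf_{\alpha,i})=\iota(a_\alpha)$ for all $i$. On the summand attached to $\alpha$, the endomorphism $\gamma-\iota(\alpha)$ is nilpotent and commutes with $\sigma$. Hence
\[
\tr(u\sigma,H^*(Y_\Omega,\ql))=\iota\Bigl(\sum_\alpha\alpha a_\alpha\Bigr).
\]
The left side does not depend on $\iota$, so $\sum\alpha a_\alpha$ is rational. This proves the assertion 1.

For the assertion 2, we enlarge $\LL$ to the set of all primes invertible in $\mo$. The trace lies in $\zl$ for each of them, since $u\sigma$ acts on cohomology with coefficients in $\zl$. This gives the first statement. In the cases of the second statement, the eigenvalues of $u$ are algebraic integers; in characteristic zero, this is seen on singular cohomology. The element $\sigma$ commutes with $u$, and its eigenvalues are roots of unity by \cite[Theorem A.1]{K}. So the trace is an algebraic integer.
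\end{proof}

\begin{proof}[Proof of Theorem \ref{qu}]
The implication $1\Rightarrow2$ is trivial. Since the prime-to-$\ell$ component of $\sigma$ acts with finite order, $3\Rightarrow1$ follows from \cite[Theorem A.1]{K}.

Assume the condition 2, and let $\Gamma$ be the closed subgroup generated by $\sigma_\ell$. By Proposition \ref{valuation}, $\sigma_\ell$ stabilizes a valuation ring $\mo_\ell$ in which $\ell$ is invertible, and a positive power of $\sigma_\ell$ lies in $I_{\mo_\ell}$. Lemmas \ref{involution} and \ref{union} give the condition 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $1\Rightarrow2$ is Lemma \ref{union}, and $2\Rightarrow3$ is Theorem \ref{motive}. For $3\Rightarrow4$, take $M=f_!\qq$ and $u=\mathrm{id}$. We now assume the condition 4.

\begin{claim}\label{c1}
The $\ell$-adic cyclotomic character of $\Gamma$ takes values in $\{\pm1\}$ and is independent of $\ell\in\LL$. Every element of $\Gamma$ is $\ell$-quasi-unipotent for every $\ell\in\LL$.
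\end{claim}
\begin{proof}
The curve $\mathbb A^1$ shows that the cyclotomic character is rational and independent of $\ell$. Its image is a countable compact group, hence a finite subgroup of $\qq^\times$.

For an affine curve $X$, we have $H^0_c=0$, and $H^2_c$ is a permutation representation twisted by $\ql(-1)$. So $\Gamma$ acts on $H^2_c$ through a finite group and with rational traces. It follows that every element of $\Gamma$ has a rational trace on $H^1_c$, and hence a rational characteristic polynomial. Let $\alpha$ be an eigenvalue of $\sigma\in\Gamma$ on $H^1_c$. Then $\alpha^a$ is an eigenvalue of $\sigma^a$ for every $a\in\widehat\zz$. The compact group $\{\alpha^a\}$ thus consists of algebraic numbers. It is countable, and therefore finite.
\end{proof}

For each $\ell\in\LL$, Proposition \ref{valuation} now provides a valuation ring $\mo_\ell$. The subgroup $\Gamma_0$ is the same for all $\ell$, and it has index at most two in $\Gamma$.

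\begin{claim}\label{c2}
Every $p\in\LL$ is invertible in every $\mo_\ell$.
\end{claim}
\begin{proof}
Suppose that $\mo_\ell$ has residual characteristic $p\in\LL$, and let $v$ be its valuation. Then $p\neq\ell$, and $L$ has characteristic zero. By Proposition \ref{valuation}.2, there is $x\notin T_\ell$ with $0<v(x)\leq v(p)$. A square root $x'$ of $x$ is not in $T_\ell$ either. Choose a pro-$\ell$ element $\sigma\in\Gamma_{x'}$ with $\kappa_\sigma(x')\neq0$. It lies in $I_{\mo_\ell}$ by Proposition \ref{valuation}.4, and it acts trivially on $\mu_p$ by Claim \ref{c1}. Let $j$ be the largest integer with $\kappa_\sigma(x')\in\ell^j\zl(1)$. An $\ell^j$-th root $\varpi$ of $x'$ then satisfies the assumptions of Proposition \ref{wild}. Let $X$ and $L'$ be as in that proposition, and let $b$ be the dimension of $H^1_c$ of $X\otimes_{L'}\Omega$, which is the same for $\ell$ and $p$.

We regard $X$ as a curve over $L$. By \eqref{ind}, the trace of $\sigma$ is the sum of the traces of $\tau^{-1}\sigma\tau$ on the cohomology of $X\otimes_{L'}\Omega$, over the cosets $\tau\in G_L/G_{L'}$ fixed by $\sigma$. With coefficients in $\qq_p$, each term equals $1-b$. With coefficients in $\ql$, each term equals $1$ minus a sum of $b$ roots of unity, by Claim \ref{c1}. For $\tau=1$, these roots of unity are not all equal to $1$. Comparing real parts, we see that the two traces differ. This contradicts the condition 4.
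\end{proof}

\begin{claim}\label{c3}
The rings $\mo_\ell$, for $\ell\in\LL$, are totally ordered by inclusion.
\end{claim}
\begin{proof}
Suppose that $\mo_\ell$ and $\mo_{\ell'}$ are incomparable. They generate a strictly larger $\Gamma$-stable valuation ring $\mo'$, and they induce independent nontrivial valuations on its residue field $k$. Both are $\Gamma$-stable, so they restrict to independent nontrivial henselian valuations on $k^\Gamma$. By F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}, a field with two such valuations is separably closed. Hence $\Gamma\subset I_{\mo'}$.

Let $a$ be a unit of $\mo'$ and let $\sigma\in\Gamma_a$. The root of unity $\sigma(a^{1/\ell^n})/a^{1/\ell^n}$ has residue $1$ in $k$. It equals $1$, because $\ell$ is invertible in $\mo'$. So $\mo'^\times\subset T_\ell$, contrary to the maximality of $\mo_\ell$.
\end{proof}

By Claims \ref{c2} and \ref{c3}, the intersection $\mo=\bigcap_{\ell\in\LL}\mo_\ell$ is a $\Gamma$-stable valuation ring in which the primes in $\LL$ are invertible. Its maximal ideal contains that of each $\mo_\ell$, so $\Gamma\cap I_{\mo_\ell}\subset I_\mo$. By Proposition \ref{valuation}.4, the closed subgroup $I_\mo$ contains every pro-$\ell$ element of $\Gamma_0$ for every $\ell\in\LL$. It therefore contains every pro-$\LL$ element of $\Gamma_0$. If $\sigma\in\Gamma$ is pro-$\LL$, we obtain $\sigma^2\in I_\mo$. By Lemma \ref{involution}, either $\sigma\in I_\mo$ or $\sigma$ has order two.
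\end{proof}

\begin{proof}[Proof of Corollary \ref{element}]
The two conditions are necessary by \cite[Theorem A.1]{K}. Assume that they hold, and let $X$ be an affine curve. For the cyclic permutation $g$ of the factors of $X^n$, the K\"unneth formula gives
\[
\tr(g\sigma,H^*_c(X^n_\Omega,\ql))=\tr(\sigma^n,H^*_c(X_\Omega,\ql)).
\]
By the condition 1, the right side is an integer $t(n)$ independent of $\ell\in\LL$, for every $n\geq1$. By the condition 2, the function $t$ is periodic, say modulo $N$. By continuity, the trace of $\sigma^a$ equals $t(a\bmod N)$ for all $a\in\widehat\zz$ and all $\ell\in\LL$. So the closed subgroup generated by $\sigma$ satisfies the condition 4 of Theorem \ref{main}, and hence $\sigma\in E_\LL$.

The last statement holds because an element of order prime to $\ell$ acts with finite order on $\ell$-adic cohomology.
\end{proof}

\begin{rem}\label{sharp}
None of the restrictions in the converse part of Theorem \ref{main} can simply be omitted.
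\begin{enumerate}
\item The subgroup has to be closed. The powers of the Frobenius of a finite field have rational traces independent of $\ell$, while the ramified part of a finite field is trivial.
\item Elements of order two have to be excluded. For $L=\mathbb R$, complex conjugation has integer traces independent of $\ell$, by comparison with singular cohomology. It acts nontrivially on $\mu_{\ell^\infty}$, so it is not in $E_\LL$.
\item Some assumption on the order is needed. Take $L=\ff_5$ and $\LL=\{2\}$, and let $\Gamma$ be the pro-$3$ part of $G_L$. It acts on $2$-adic cohomology through finite $3$-groups. Its traces therefore lie in $\qq_2\cap\qq(\mu_{3^\infty})=\qq$, although $E_\LL$ is trivial.
\end{enumerate}
\end{rem}

\end{document}
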